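\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\IBL}{\mathrm{IBL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
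\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title{Reidemeister torsion and chain-level string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak and Volkov associate to each closed oriented manifold a
Maurer-Cartan element on the dual cyclic bar complex of its cohomology.
We prove that its gauge class is an oriented homotopy invariant, with no
condition on the fundamental group. The main step identifies its one-loop
part with a Reidemeister torsion. This torsion also shows that, in each
dimension at least three, the resulting $\IBL_\infty$ structure is not
determined by the real homotopy type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an algebraic structure built from a closed oriented manifold $M$, one
would like to know which of the following data determine it:
\begin{enumerate}[(A)]
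\item the oriented diffeomorphism type of $M$;
\item the oriented homotopy type of $M$;
\item the oriented real homotopy type of $M$.
\end{enumerate}
In string topology the answer depends on the operation. The loop product
and string bracket are determined by (B)~\cite{CKS}. With integer
coefficients, the coproduct and cobracket are not~\cite{Naef,Sumoto}.

This paper answers the question for the chain-level structure of Cieliebak
and Volkov~\cite{CV}. Throughout, manifolds are smooth, closed, connected,
oriented and of dimension $n\geq2$, and $H=H^*(M;\R)$. Configuration space
integrals define a Maurer-Cartan element $\fm=\{\fm_{\ell,g}\}$ for the
canonical involutive Lie bialgebra $B^{\mathrm{cyc}*}H[2-n]$
of~\cite{CFL}. By~\cite[Theorems 1.1 and 1.2]{CV}, its twisted homology is
the cyclic cohomology of $\Om^*(M)$, and all special propagators give the
same gauge class. Thus this class is determined by (A). Our main result
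replaces (A) by (B).

\begin{thm}\label{thm:main}
Let $f:M\to M'$ be an orientation preserving homotopy equivalence, and
identify the cohomologies by $f^*$. Then the Maurer-Cartan elements of $M$
and $M'$, defined by arbitrary propagators, are gauge equivalent. In
particular, the twisted $\IBL_\infty$ structures are homotopy equivalent.
\end{thm}

The map $f$ need not be simple. The proof rests on a computation of $\fm$,
whose precise form is given in Propositions~\ref{prop:reduce},
\ref{prop:oneloop} and~\ref{prop:rigid}.

\begin{thm}\label{thm:torsion-intro}
(a) Evaluated on the universal unipotent flat connection, the component
$\fm_{2,0}$ is $-\frac12$ times the logarithmic Reidemeister torsion of the
adjoint local system.

(b) For $n\geq4$, the gauge class of $\fm$ has a representative whose only
components are $\fm_{1,0}$ and $\fm_{2,0}$. This class is determined by the
oriented real homotopy type together with the torsion in (a).
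\end{thm}

Our last result concerns (C).

\begin{thm}\label{thm:real}
(a) If $H^1(M;\R)=0$, then the gauge class of $\fm$ depends only on the
oriented real homotopy type of $M$.

(b) For each $n\geq3$ there is a degree one map $M\to S^1\times S^{n-1}$
inducing an isomorphism on real cohomology, such that the two twisted
$\IBL_\infty$ structures are not homotopy equivalent. Already the Lie
bialgebras on their homologies are not isomorphic.
\end{thm}

\begin{remark}
The closest earlier result is due to Cieliebak, H\'ajek and
Volkov~\cite{CHV}. They prove homotopy invariance of the twisted
$\IBL_\infty$ structure when $H^1=H^2=0$. They note that the condition
$H^2=0$ can be dropped for odd $n$ by work of H\'ajek~\cite{Hajek}, and ask
whether it can be dropped for even $n$. Theorem~\ref{thm:main} removes both
conditions, and it applies to the gauge class itself.

Campos and Willwacher~\cite{CW} construct a related Maurer-Cartan element
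in a commutative graph complex. They show that it is a real homotopy
invariant for simply connected $M$ with $n\geq4$. Our elimination of higher
loop terms follows their method, and Theorem~\ref{thm:real}(a) is the
analogue of their result. Naef and Willwacher~\cite{NW} single out the
one-loop term as the possible source of further information, and remark
that they have no example in which it is known to be nontrivial.
\end{remark}

{\bf Relation to string topology. }
For simply connected $M$, the twisted structure induces the string bracket
and cobracket~\cite{CV2}. For general $M$, Naef and Safronov~\cite{NS} and
Kenigsberg and Porcelli~\cite{KP} describe how the loop coproduct changes
under a homotopy equivalence; the correction in~\cite{NS} is a trace of
the Whitehead torsion. No such correction appears in
Theorem~\ref{thm:main}, because the torsion in
Theorem~\ref{thm:torsion-intro} only involves torsion-free nilpotent
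quotients of $\pi_1M$, whose Whitehead groups vanish.

{\bf Relation to Chern-Simons theory. }
That one-loop terms compute torsions is a familiar principle in
physics~\cite{Witten}. For the graph integrals at hand it was suggested by
Naef~\cite{Naef}. Related results for $3$-manifolds with twisted
coefficients appear in~\cite{Lescop,KS}. We prove it by deforming the
propagator to one that moves upwards along a Morse function, so that all
integrals over cycles vanish pointwise (\S\ref{sec:wheels}).

For $n=3$ the higher loop terms need not vanish for degree reasons, and we
do not compute them. Instead we show, by the localization argument of
Kuperberg and Thurston~\cite{KT}, that $\fm$ does not see rational homology
sphere summands. Geometrization then finishes the proof
(\S\ref{sec:invariance}).

\section{Algebraic preliminaries}\label{sec:alg}

In this section we fix our conventions for Maurer-Cartan elements and
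torsion. Tensor products are completed, ideals and linear spans are closed,
and signs follow the Koszul rule.

\subsection{The master equation}\label{ss:master}

Choose a homogeneous basis $e_a$ of $H$ containing $1$ and the volume class
of integral one. Let $\sT$ be the completed free associative algebra on
letters $x^a$ of degree $1-\deg e_a$, and $\sL\subset\sT$ the completed
free Lie algebra. Put $\bx=\sum e_ax^a$. We write $c$ and $w$ for the
letters belonging to $1$ and to the volume class. They have degrees $1$ and
$1-n$, and $c$ is the only letter of positive degree.

We use Barannikov's matrix description of cyclic words~\cite{Bar}. Let $\g$
be $\mathrm{End}(\R^{N|N})$ with its supertrace if $n$ is odd, and the queer
matrix algebra $q(N)$ with its odd trace if $n$ is even. In both cases
$\tr1=0$, and for even $u,u'$ we have
\begin{equation}\label{eq:kappa}
 \kappa(u\otimes u'):=\Str_\g(y\mapsto uyu')
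 =\mathrm{const}\cdot\tr(u)\tr(u'),\qquad \mathrm{const}\neq0.
\end{equation}
View $\bx$ as an odd variable in $H\otimes\g$. A nonempty cyclic word gives
the function $\tr(x^{a_1}\cdots x^{a_s})$ of $\bx$. Letting $N$ vary, this
identifies the space $\wh E_\ell(B^{\mathrm{cyc}*}H[2-n])$ of~\cite{CV} with
the space of series in products of $\ell$ traces.

The odd pairing $\int_M\tr$ defines a Batalin-Vilkovisky operator $\Delta$,
with bracket $\{u,u'\}=\Delta(uu')-(\Delta u)u'-(-1)^{|u|}u\Delta u'$. We
fix its sign as follows: if an even function $u$ has first variation
$\int_M\tr(\delta\bx\,\alpha)$, then the derivation $\{u,\cdot\}$ sends
$\bx$ to $-\alpha$. The operator $\Delta$ either joins two traces or splits
one. After normalizing constants it is $\wh\fp_{2,1,0}+\wh\fp_{1,2,0}$, and
the bracket is the connected part of $\wh\fp_{2,1,0}$. For
$$
 S=\sum_{\ell,g}\hbar^{2g+\ell-1}\fm_{\ell,g}=\sum_{r\geq0}\hbar^rS_r
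$$
the Maurer-Cartan equation therefore reads
\begin{equation}\label{eq:QME}
 \hbar\Delta S+\tfrac12\{S,S\}=0.
\end{equation}
We call $r$ the {\em loop order}; thus $S_0=\fm_{1,0}$ and $S_1=\fm_{2,0}$.
The {\em degree} of a monomial is the sum of the degrees of its letters. Its
{\em weight} is $s+2r-2$, where $s$ is the number of letters. In a
Maurer-Cartan element, $S_r$ has degree $(n-3)(r-1)$ and all weights are
positive. The operator $\hbar\Delta$ preserves weights, the bracket adds
them, and each weight space is finite dimensional.

Bracketing with a single trace is induced by a derivation of $\sT$. In
particular, $S$ determines a differential $Q=\{S_0,\cdot\}$ on $\sT$, which
in turn determines $S_0$. We say that $S$ is {\em of Lie type} if $Q$
preserves $\sL$.

\subsection{Gauge equivalence}

A {\em gauge equivalence} is a smooth path of Maurer-Cartan elements with
\begin{equation}\label{eq:gauge}
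 \dot S=\hbar\Delta b+\{S,b\},
\end{equation}
where $b=\sum\hbar^rb_r$ depends smoothly on $t$, has positive weights, and
$b_r$ has degree $(n-3)(r-1)-1$. This is the criterion
of~\cite[\S4.4]{CV}. It implies that the twisted $\IBL_\infty$ structures
are homotopy equivalent~\cite[\S9]{CFL}. The path is {\em of Lie type} if
the derivations $\{b_0,\cdot\}$ preserve $\sL$. Gauge classes are the orbits
of the pro-unipotent group whose Lie algebra consists of the elements $b$.

\begin{lemma}\label{lem:closed}
Two Maurer-Cartan elements that are gauge equivalent modulo weight $>K$ for
every $K$ are gauge equivalent.
\end{lemma}

\begin{proof}
Modulo weight $>K$ we have an algebraic action of a finite dimensional
unipotent group. The elements carrying one Maurer-Cartan element to the
other form a coset $X_K$ of a stabilizer, which is a connected subgroup. The
images of the $X_{K'}$, $K'\geq K$, in $X_K$ are decreasing cosets of
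connected subgroups, so they stabilize for dimension reasons. The stable
images surject onto each other. Hence $\varprojlim X_K\neq\emptyset$.
\end{proof}

\subsection{Torsion}\label{ss:torsion}

Let $\Lambda=\varprojlim\Lambda/I^m$ be an augmented $\R$-algebra with
augmentation ideal $I$ and finite dimensional quotients $\Lambda/I^m$. Fix a
closed Lie subalgebra $\fn\subset I$ and set
$$
 |\Lambda|=\Lambda/(\R+\fn+[\Lambda,\Lambda]).
$$
For an invertible matrix $g$ with reduction $g_0$ modulo $I$, consider
$\tr\log(g_0^{-1}g)\in|\Lambda|$. By the Baker-Campbell-Hausdorff formula
this defines a homomorphism $K_1(\Lambda)\to|\Lambda|$. It kills real
matrices and $\exp\fn$. Applying it to Whitehead torsion~\cite{Milnor}, we
obtain $\tau(j)\in|\Lambda|$ for each homotopy equivalence $j$ of finite
based free $\Lambda$-complexes. We choose the sign so that
$\tau(j)=\Str\log j$ for an isomorphism $j\equiv1$ mod $I$.

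Recall that $\tau$ is invariant under chain homotopy and additive under
composition. For a filtered map that is an equivalence on each based graded
piece, it is the sum of the torsions of these pieces. It vanishes if the map
and both complexes are obtained from real ones by extension of scalars.

Let $a\in\Om^1(M)\otimes\fn$ be flat, $da+a^2=0$, and put
$\Om_a=(\Om^*(M)\otimes\Lambda,d+a)$. Let $j$ be a chain map from a finite
based free complex to $\Om_a$ that is a quasi-isomorphism modulo $I$. We
define $\tau(j)$ by composing $j$ with integration into the twisted cochain
complex of a smooth triangulation. This {\em Reidemeister torsion} does not
depend on the triangulation~\cite{Milnor}. It is unchanged by gauge
transformations $M\to\exp\fn$.

\begin{lemma}\label{lem:Wh}
Let $f:M\to M'$ be a smooth homotopy equivalence, and let $a$ and $j$ be as
above on $M'$. Then $\tau(f^*\circ j)=\tau(j)$.
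\end{lemma}

\begin{proof}
We may assume $I^m=0$. The holonomy group $\Gamma$ of $a$ is then a finitely
generated subgroup of $1+I$, hence torsion-free nilpotent. By the theorem of
Farrell and Hsiang~\cite{FH}, the Whitehead group of such a group is zero.
So $f$ induces a simple equivalence of cellular chain complexes over
$\Z\Gamma$. Applying $\mathrm{Hom}_{\Z\Gamma}(-,\Lambda)$ gives a map of
torsion zero, because $\Gamma\subset\exp\fn$.
\end{proof}

\section{Propagators and configuration spaces}

In this section we show that any two propagators lie in a family, and we
establish the versions of Stokes' theorem used later.

\subsection{Propagators}

Let $\wt M^2$ be the oriented real blow-up of $M^2$ along the diagonal. Let
$\delta$ be the current of the diagonal, normalized by
$(-1)^n\int_x\delta(x,y)\alpha(x)=\alpha(y)$, and let $\Pi\in H\otimes H$ be
its class. A {\em kernel} is a form $G\in\Om^{n-1}(\wt M^2)$ such that
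$dG=\Phi-\delta$ as currents on $M^2$, for a smooth form $\Phi$. The operators
$$
 P\alpha(y)=\int_xG(x,y)\alpha(x),\qquad
 K\alpha(y)=(-1)^n\int_x\Phi(x,y)\alpha(x)
$$
then satisfy $dP+Pd=K-1$.

\begin{definition}
A {\em parametrix} $(C,i,p,G)$ consists of a finite dimensional complex
$(C,\p)$, an injective quasi-isomorphism $i:C\to\Om^*(M)$, a chain map
$p:\Om^*(M)\to C$ given by integration against smooth forms, and a kernel
$G$ with $K=ip$. It is {\em minimal} if $C=H$ and $i$ induces the identity.
A {\em propagator} is a minimal parametrix with $\Phi=(i\otimes i)\Pi$ and
$G(y,x)=(-1)^nG(x,y)$.
\end{definition}

These are the propagators of~\cite[\S6.3]{CV}. It is shown there that they
exist for every $i$, that one can arrange $Pi=0$, and that every primitive of
$(i\otimes i)\Pi$ on $\wt M^2$ is a kernel. A {\em family} of parametrices
or propagators is defined by the same equations for forms on
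$M\times[0,1]$ and $\wt M^2\times[0,1]$, with $d$ the total differential.

\begin{lemma}\label{lem:family}
Any two propagators are the ends of a family of propagators. The same holds
for minimal parametrices.
\end{lemma}

\begin{proof}
In both cases $\Phi=(i'\otimes i)\Pi$ for two choices $i',i$ of closed
representatives, with $i'=i$ for propagators. Extend these choices to closed
forms on $M\times[0,1]$, constant near the ends. The obstruction to
extending the two given primitives of $\Phi$ lies in
$$
 H^n\bigl(\wt M^2\times([0,1],\{0,1\})\bigr)\cong H^{n-1}(\wt M^2).
$$
Since $\Pi\neq0$, the Gysin sequence shows that $H^{n-1}(M^2)$ surjects onto
this group.

Let $\lambda:H\to H$ have degree $-1$, and let $\beta(t)$ be a bump function
of integral one. Adding $\beta(t)dt\wedge i_0\lambda$ to $i$ changes the
obstruction by $\pm(1\otimes\lambda)\Pi$. As $\Pi$ is nondegenerate, this
can be any class in $H^{n-1}(M^2)$, so we can remove the obstruction.

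For propagators, the obstruction has parity $(-1)^n$ under the flip. It
changes by $\pm(\lambda\otimes1+1\otimes\lambda)\Pi$, which can be any class
of this parity. We remove it and symmetrize the resulting primitive.
\end{proof}

\subsection{Stokes' theorem}\label{ss:Stokes}

Our graphs have no edges from a vertex to itself. A graph is {\em
admissible} if each vertex meets at most three edges, and each component has
a vertex meeting at most two. Given a graph with $k$ vertices and directed
edges, put a family of kernels $G$ on the edges and smooth forms on
$M\times[0,1]$ at the vertices. Their product extends smoothly to the
compactified configuration space $C_k(M)$ of~\cite{AS}. Integration over
$C_k(M)$ gives a form on $[0,1]$.

\begin{lemma}\label{lem:Stokes}
The differential of this integral is given by the Leibniz rule with
$dG=\Phi-\delta$, omitting terms in which $\delta$ sits on one of several
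parallel edges, in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is a family of propagators and the graph is admissible;
\item $G$ is a fixed propagator and $n\geq3$;
\item the graph is a directed cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kontsevich's vanishing argument~\cite{Kon}. Codimension one faces of
$C_k(M)$ correspond to sets $A$ of at least two colliding vertices. Such a
face is a fibre bundle. Its fibre is the space of configurations
$(u_j)_{j\in A}$ in a tangent space modulo translation and scaling, and only
the edges inside $A$ depend on the fibre. If $A$ consists of two vertices
joined by one edge, we get the term $-\delta$. Consider any other $A$.

Suppose that a vertex meets at most one edge inside $A$. Then the integrand
is pulled back from a space of smaller dimension: forget the position of
this vertex, or remember only the direction of its edge. So the integral
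vanishes.

Suppose that a vertex $j$ meets exactly two edges inside $A$. We may assume
that they are directed $i\to j\to l$, possibly with $i=l$. The involution
$u_j\mapsto u_i+u_l-u_j$ is defined almost everywhere and multiplies the
orientation by $(-1)^n$. It exchanges two forms of degree $n-1$, so it
multiplies the integrand by $(-1)^{n-1}$. Again the integral vanishes.

The only remaining possibility occurs in (ii), where $A$ may contain
$e\geq3|A|/2$ edges. The fibre integral of these edges is then a form on $M$
of degree $(n-1)e-(n|A|-n-1)>n$, hence zero.
\end{proof}

{\bf The algebra of graphs. }
We encode these identities as in~\cite{CW}. Consider graded commutative
polynomials $\gamma$ in symbols $s_{ij}=(-1)^ns_{ji}$ of degree $n-1$ and
symbols $e^{(j)}$ linear in $e\in H$, for $1\leq i,j\leq k$, subject to
$s_{jj}=0$ and $1^{(j)}=1$. Let $\cA$ be spanned by the expressions
$\int_1\cdots\int_k\gamma$ modulo renaming of indices, where the $\int_j$
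are formal symbols of degree $-n$. A monomial is a graph with edges $s_{ij}$
and {\em leaves} $e^{(j)}$ of positive degree. Under disjoint union, $\cA$ is
the free graded commutative algebra on connected graphs.

Define a derivation $D$ by $De^{(j)}=0$ and $Ds_{ij}=\Pi_{ij}-\delta_{ij}$,
where $\delta_{ij}$ is eliminated by the rule
$(-1)^n\int_i\delta_{ij}\gamma=\gamma|_{i=j}$. Thus $D$ cuts or contracts an
edge. The identity $D^2=0$ is formal, except for multiple edges. These occur
only for odd $n$, where it follows from $\Pi_{jj}=0$.

A family of propagators defines an algebra map $z:\cA\to\Om^*([0,1])$, by
substituting $G$ for $s_{ij}$ and the chosen representative for $e$, and
integrating. By Lemma~\ref{lem:Stokes} we have $dz=zD$ on admissible graphs.
For a fixed propagator and $n\geq3$ we have $zD=0$ on all of $\cA$.

\section{The Maurer-Cartan element}

In this section we write the element of~\cite{CV} in the notation
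of~\S\ref{ss:master}. We then show that its gauge class is independent of
the propagator and has a representative of a simple form.

\subsection{Definition and independence of the propagator}

Let $\by_1,\by_2,\dots$ be odd variables in $\g$. Let $\Box_{ij}$ be the
second order operator that contracts $\by_i$ with $\by_j$ using the inverse
of the trace pairing. We choose its sign so that an edge $s_{ij}\Box_{ij}$
between $\int\tr(\by_i\alpha)$ and $\int\tr(\by_j\beta)$, for even
$\alpha,\beta$, produces $\int\tr(P\alpha\cdot\beta)$. For an algebra map
$z:\cA\to\Om^*([0,1])$ define $S(z)$ by
\begin{equation}\label{eq:Feynman}
 e^{S(z)/\hbar}=\sum_{k\geq0}\frac1{k!\,\hbar^k}\,
 z\Bigl(e^{\hbar\sum_{i<j}s_{ij}\Box_{ij}}
 \prod_{j=1}^k\int_j\tfrac13\tr(\by_j^3)\Big|_{\by_j=\bx^{(j)}}\Bigr).
\end{equation}
Expanding the contractions expresses $S(z)$ as a sum over connected
trivalent ribbon graphs, with one trace for each boundary component. A
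boundary component without letters contributes $\tr1=0$. Hence only
admissible graphs occur. The weight of a term is its number of vertices.
When $z$ comes from a propagator, $S(z)$ is the Maurer-Cartan element
of~\cite[\S8.1]{CV}.

\begin{remark}[Signs]
In~\cite{CV} the signs are given by explicit formulas, whereas ours are
Koszul signs. In both conventions the contraction terms of two graphs
related by the duality move cancel. These moves, which are flips of
triangulations, connect all trivalent ribbon graphs with given genus and
boundary data. So the conventions differ by a factor depending only on these
data and the degrees of the inputs. Both conventions are compatible with
cutting an edge, so this factor intertwines the operations. We regard it as
part of the identification in~\S\ref{ss:master}.
\end{remark}

\begin{prop}\label{prop:Feynman}
Suppose that $dz=zD$ on admissible graphs, and write $S(z)=S(t)+dt\,b(t)$.
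Then $S(t)$ and $b(t)$ form a gauge equivalence of Lie type between
Maurer-Cartan elements of Lie type.
\end{prop}

\begin{proof}
Applying $D$ inside~\eqref{eq:Feynman} inserts
$\hbar\sum_{i<j}(\Pi_{ij}-\delta_{ij})\Box_{ij}$. By the chain rule,
applying $\Delta$ inserts $-\frac12\sum_{i,j}\Pi_{ij}\Box_{ij}$. The terms
with $i=j$ vanish because they contain $\tr1$.

Consider the term with $\delta_{ij}$. Once $i$ and $j$ are identified, the
exponential differentiates $\by_i,\by_j$ only along the diagonal
$\by_i=\by_j$. On this diagonal, $\Box_{ij}(\tr\by_i^3\tr\by_j^3)$ is a
multiple of $\tr\by_j^4$, which is zero since $\by_j$ is odd. Hence
$(d+\hbar\Delta)e^{S(z)/\hbar}=0$. The two components of this equation
are~\eqref{eq:QME} and~\eqref{eq:gauge}.

The degree conditions hold because $z$ preserves degrees. Finally, the
derivative of a tree with respect to one letter is an iterated commutator of
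the others. This gives the statements about Lie type.
\end{proof}

Together with Lemma~\ref{lem:family} this yields

\begin{cor}\label{cor:indep}
All propagators on $M$ give gauge equivalent Maurer-Cartan elements.\qed
\end{cor}

\subsection{Removing the unit}\label{ss:reduce}

Write $\bx=c+\bar\bx$, and let $\bar\sT$, $\bar\sL$ be generated by the
letters other than $c$. We call a Maurer-Cartan element {\em reduced} if
$$
 S=\int_M\tr(c^2\bar\bx+c\,\bar\bx^2)+\bar S,
$$
where $\bar S$ does not contain $c$. Since $\bar S_0$ has degree $3-n$, it
does not contain $w$ either. It follows that
\begin{equation}\label{eq:Qbar}
 Qc=-c^2,\qquad Q=-[c,\cdot\,]+\bar Q\ \text{ on }\bar\sT,\qquad
 \bar Qw=\pm\omega,\quad \omega:=\int_M\bar\bx^2,
\end{equation}
where $\bar Q$ is a differential on $\bar\sT$ and the sign is universal. For
$n\geq4$, degrees also force $S_r=0$ for $r\geq2$, and $S_1$ contains only
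letters of degree zero.

\begin{prop}\label{prop:reduce}
For $n\geq3$, the Maurer-Cartan element of a propagator with $Pi=0$ is
connected to a reduced one by a gauge equivalence of Lie type.
\end{prop}

\begin{proof}
The {\em valence} of a vertex in $\cA$ is its number of edges and leaves. A
vertex is an {\em antenna} if it has one edge and at most one leaf. It is
{\em plain} if it has two edges and no leaves.

{\bf Step 1. }
Let $\cA'$ be the quotient of $\cA$ in which graphs with an antenna are zero,
cycles of plain vertices are zero, and an isolated vertex with at most two
leaves equals the integral of their product. These relations are preserved
by $D$, because cutting and contracting the edge of an antenna give
cancelling terms. The map $z:\cA\to\R$ of our propagator factors through
$\cA'$, since $Pi=0$ and plain cycles have negative degree.

The algebra $\cA'$ is free on $V^0\oplus V^+$. Here $V^0$ is spanned by the
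connected graphs with all valences at least three, and $V^+$ by the
remaining connected graphs, which have a plain vertex. Erasing the plain
vertices of a generator gives its {\em core}, which may have loops. Let
$\nu$ be the number of edges of the core.

Cutting an edge at a plain vertex creates an antenna. Therefore
$D=D_0+D_1$, where $D_0$ contracts edges at plain vertices and $D_1$ produces
polynomials in generators of smaller $\nu$. The operator $D_1$ does not touch
plain vertices, so it maps $V^+$ into the ideal $(V^+)$.

{\bf Step 2. }
We claim that $D_0$ preserves $V^+$ and is acyclic on it. Fix a core. Denote
by $\rho_m$ the subdivision of one of its edges into $m$ pieces, where
$m\geq1$, or $m\geq2$ for a loop. The $m$ contractions have alternating
signs. So $D_0\rho_m=\pm\rho_{m-1}$ for odd $m\geq3$, and $D_0\rho_m=0$
otherwise. Thus the $\rho_m$ with $m\geq2$ span an acyclic direct summand.
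The claim follows by taking the tensor product over the edges of the core,
and then coinvariants under its finite automorphism group.

Choose a complement $Y$ of $\ker D_0$ in $V^+$, homogeneous for the degree
and for $\nu$. By induction on $\nu$, the algebra $\cA'$ is free on
$V^0\oplus Y\oplus DY$, and $Y\oplus DY$ generates the ideal $(V^+)$.

{\bf Step 3. }
Define $Z:\cA'\to\Om^*([0,1])$ by induction on $\nu$:
$$
 Z(y)=(1-t)z(y),\qquad Z(Dy)=dZ(y),\qquad Z(u)=z(u)+\int_0^tZ(Du)
$$
for $y\in Y$ and $u\in V^0$. Here $Z(Du)$ is already defined, is closed, and
restricts to $z(Du)=0$ at $t=0$. Hence $dZ(u)=Z(Du)$. So $Z$ is a map of
differential algebras that starts at $z$ and ends at a map killing $V^+$.

Apply Proposition~\ref{prop:Feynman} to $Z$. In~\eqref{eq:Feynman}, a vertex
carrying the letter $c$ has valence at most two. At $t=1$ such a vertex
contributes only if it is isolated, so the end of the path is reduced.
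\end{proof}

\section{Wheels and Reidemeister torsion}\label{sec:wheels}

In this section we evaluate the sum of all integrals over cycles. Let
$\Lambda$, $\fn$ and a flat connection $a$ be as in~\S\ref{ss:torsion}. For a
parametrix $(C,i,p,G)$ set
$$
 i_a=(1-Pa)^{-1}i,\qquad \p_a=\p+p\,a\,i_a.
$$
From $i_a=i+Pai_a$ we get $(1-Pa)(d+a)i_a=i\p_a$, that is,
$(d+a)i_a=i_a\p_a$. Since $i_a$ is injective, $\p_a^2=0$. So
$i_a:(C\otimes\Lambda,\p_a)\to\Om_a$ has a torsion.

For $k\geq2$ define an element of $|\Lambda|$ by
$$
 \Str(Pa_1\cdots Pa_k)=\pm\int_{C_k(M)}
 G(x_1,x_k)a_1(x_1)\cdots G(x_k,x_{k-1})a_k(x_k).
$$
The sign is the one that gives the usual supertrace when $G$ is replaced by
a smooth form of finite rank. We use the same notation when different edges
carry different forms. If one of them has finite rank, then Fubini's theorem
shows that we get the supertrace of a finite rank operator. Put
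$$
 W(G,a)=\sum_{k\geq2}\frac1k\Str\bigl((Pa)^k\bigr).
$$

\begin{thm}\label{thm:wheels}
For each parametrix and each flat $a$ we have $W(G,a)=\tau(i_a)$.
\end{thm}

We first show that the difference does not depend on choices, and then find
choices for which both sides vanish.

\subsection{Independence of choices}

\begin{lemma}\label{lem:discrepancy}
The difference $W(G,a)-\tau(i_a)$ is independent of the parametrix and
invariant under gauge transformations $M\to\exp\fn$.
\end{lemma}

\begin{proof}
{\bf Step 1: reduction to minimal parametrices. }
Split $C=H\oplus B\oplus\p B$. Let $i',p'$ be the inclusion and projection of
$H$. Let $h=-\p^{-1}$ on $\p B$ and $h=0$ on $H\oplus B$. Then $ii'$, $p'p$
and $P+ihp$ define a minimal parametrix. Put $\alpha=pai_a$. Expanding the
powers of $(P+ihp)a$ and grouping by the number of factors $h$, we see that
$W$ changes by
\begin{equation}\label{eq:stab}
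 \sum_{m\geq1}\frac1m\Str\bigl((h\alpha)^m\bigr)=-\Str\log(1-h\alpha).
\end{equation}
The term $\Str(hpai)$, which is missing from $W$, lies in $\fn$ and is
therefore zero.

The new chain map is $i_a\circ j$ with $j=(1-h\alpha)^{-1}i'$. The map $j$
differs from $i'$ by a map into $B\otimes\Lambda$. Its cokernel is an acyclic
complex based by $B\oplus\p B$. If we identify $\p B$ with $B$, then the
component $B\to\p B$ of its differential is $1-h\alpha$. Hence $\tau(j)$ is
also given by~\eqref{eq:stab}.

{\bf Step 2: variation in a family. }
By Lemma~\ref{lem:family} it remains to treat a family of minimal
parametrices, together with a flat $\fn$-valued connection $a$ on
$M\times[0,1]$. A gauge transformation $e^g$ gives such a connection via
$e^{tg}$. We have $[d,Pa]=(ip-1)a+Pa^2$. So Lemma~\ref{lem:Stokes}(iii) gives
$$
 \tfrac1k\,d\Str\bigl((Pa)^k\bigr)=\Str\bigl((Pa)^{k-1}ipa\bigr)
 -\Str\bigl((Pa)^{k-1}a\bigr)+\Str\bigl((Pa)^ka\bigr),
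$$
where the middle term is absent for $k=2$. The last two terms telescope.
Since $\Str(pai)$ has values in $\fn$, we obtain $dW=\Str\p_a$. Writing
$\p_a=\p_t+dt\,\theta_t$, this says $\dot W=\Str\theta_t$.

Write $a=a_t+dt\,g_t$ and $i_a=j_t+dt\,k_t$. The $dt$-component of the chain
map equation is
$$
 \tfrac{d}{dt}j_t+g_tj_t-j_t\theta_t=(d+a_t)k_t+k_t\p_t.
$$
Solve $\dot\gamma=\gamma g_t$ and $\dot\Psi=\Psi\theta_t$ with initial value
$1$. Then the $\gamma j_t\Psi^{-1}$ are chain maps between fixed complexes,
and their derivative is null-homotopic. As $\gamma$ has values in $\exp\fn$,
we get $\tau(j_t)=\tau(j_0)+\Str\log\Psi$. The derivative of this is again
$\Str\theta_t$.
\end{proof}

\subsection{A parametrix adapted to a Morse function}

Choose a Morse function $f$ whose critical points $p_1,p_2,\dots$ satisfy
$f(p_j)=j$. Choose balls $B_j\subset\{|f-j|<\frac14\}$ around them in Morse
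charts, and a metric that is Euclidean in these charts. A flat connection is
trivial on a ball. So after a gauge transformation we may assume
\begin{equation}\label{eq:a0}
 a=0\quad\text{on each }B_j.
\end{equation}
Let $\chi:M\to[0,1]$ be supported in $\bigcup B_j$ and equal to $1$ near the
critical points. Put $f^\pm=f\pm\eps\chi$, with $0<\eps<\frac14$ so small
that $df^\pm(\nabla f)>0$ away from the critical points. Let $\sigma$ be the
continuous function that equals the median of $f^-,j,f^+$ on $B_j$ and equals
$f$ elsewhere. Define the open set
$$
 \cN=\{(x,y)\mid\sigma(x)<\sigma(y)\}\cup
 \bigcup_j\{(x,y)\mid f^-(x)<j<f^+(y)\}\subset M^2.
$$
We have $\{\sigma\leq j\}=\{f^-\leq j\}$ and $\{\sigma\geq j\}=\{f^+\geq j\}$.
This gives the following properties.
\begin{enumerate}[(N1)]
\item On $\cN$ we have $\sigma(x)\leq\sigma(y)$, and the inequality is
 strict unless $x\in\bigcup B_j$.
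\item The relation $\cN$ is transitive.
\item $\cN$ contains the points $(p_j,p_j)$, and all pairs of nearby points
 with $f^+(x)<f^+(y)$ and $f^-(x)<f^-(y)$.
\end{enumerate}
For (N3), note that such a pair has $\sigma(x)\leq\sigma(y)$. Equality forces
the common value to be some $j$, and then
$f^-(x)<f^-(y)\leq j\leq f^+(x)<f^+(y)$.

\begin{lemma}\label{lem:Volterra}
There is a parametrix such that $E=ip$ is a projection, the support of
$\Phi$ is a compact subset of $\cN$, and the support of $G$ off the diagonal
lies in $\cN$.
\end{lemma}

\begin{proof}
{\bf Step 1: a kernel. }
Away from the critical points, choose a closed Thom form of the section
$\nabla f/|\nabla f|$ of the unit tangent bundle, supported in the cone
$\{df^+>0,\ df^->0\}$. On a small punctured ball around $p_j$, the K\"unneth
formula shows that it differs from the normalized volume form of the fibre by
an exact form plus a closed form from the base. Cut off the primitive of the
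former, and the latter itself, near $p_j$. We obtain a form $\eta$ on the unit
tangent bundle with fibre integral one. It is supported in the cone outside
small neighbourhoods of the $p_j$, and $d\eta$ is pulled back from $M$ and
supported in these neighbourhoods.

Extend $\pm\eta$ to the collar $(x,u,r)\mapsto(x,\exp_xru)$ of $\p\wt M^2$,
and multiply by a cutoff function of $r$. The result is a kernel $G$. By
(N3), $G$ and $\Phi$ have the required supports if the collar is thin enough.

{\bf Step 2: finite rank. }
For open $O\subset M^2$, consider the forms in $\Om^*(M)\otimes\Om^*(M)$
with compact support in $O$, the tensor product here being algebraic. If $O$
is a product of open sets, their inclusion into $\Om^*_c(O)$ is a
quasi-isomorphism by the K\"unneth formula. Products of fine partitions of
unity on $M$ give Mayer-Vietoris sequences for these complexes. So the same
holds for finite unions of products. The support of $\Phi$ lies in such a
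union contained in $\cN$. After adding an element of $\Om^{n-1}_c(\cN)$ to
$G$, we may therefore assume that $K$ has finite rank.

{\bf Step 3: a projection. }
For large $m$ we have a splitting of complexes
$\Om^*(M)=\im K^m\oplus\ker K^m$. Since $K$ induces the identity on $H\neq0$,
it has the eigenvalue $1$. So the projection $E$ onto $C=\im K^m$ is $q(K)$
for a polynomial with $q(0)=0$ and $q(1)=1$. Write $q(t)-t=(t-1)u(t)$, so that
$u(0)=0$. Replacing $P$ by $P+Pu(K)$ gives $dP+Pd=E-1$. The added operator has
a smooth kernel of finite rank. By (N2), the support conditions are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheels}]
By Lemma~\ref{lem:discrepancy} we may assume~\eqref{eq:a0} and use the
parametrix of Lemma~\ref{lem:Volterra}. If the integrand of $\Str((Pa)^k)$
were nonzero at some configuration, then by (N1) the function $\sigma$ would
increase strictly around a cycle. Hence $W(G,a)=0$. It remains to prove
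$\tau(i_a)=0$.

By (N1) and compactness, there is $\eps'>0$ such that
$\sigma(y)\geq\sigma(x)+\eps'$ whenever $(x,y)\in\operatorname{supp}\Phi$ and
$x\notin\bigcup B_j$. Put
$$
 A_j^-=\{f^+\leq j\},\qquad A_j^+=\{f^-\leq j\},\qquad
 M_j=\{f\leq j+\tfrac12\}.
$$
Add finitely many sublevel sets of $\sigma$ to this chain of subsets, so that
$\sigma$ varies by less than $\eps'$ on $A'\setminus A$ for any consecutive
members $A\subset A'$. Each consecutive pair other than $A_j^-\subset A_j^+$
consists of sublevel sets of $f^+$, or of $f^-$, with no critical value in
between.

Let $F_A$ be the complex of forms vanishing at all points of $A$. For each
member $A$ of the chain, $(x,y)\in\cN$ and $y\in A$ imply $x\in A$. Hence
$P$, $E$, $i_a$ and $\p_a$ preserve the filtration by the $F_A$. In
particular, the graded piece of $C$ belonging to $A\subset A'$ has cohomology
$H^*(A',A)$. It is thus acyclic unless $(A',A)=(A_j^+,A_j^-)$. By the choice of
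$\eps'$, the operator $Ea$ maps $F_A$ into $F_{A'}$. So on every graded piece,
$\p_a$ equals the real differential $\p$.

The torsion of $i_a$ is the sum of its torsions on the pairs
$(M_j,M_{j-1})$. Let $D_j$ be the descending disc of $p_j$ in this pair. The
inclusion $M_{j-1}\cup D_j\subset M_j$ is a simple homotopy
equivalence~\cite[\S9]{Milnor}. So the $j$-th summand is the torsion of
\begin{equation}\label{eq:disc}
 \int_{D_j}\circ\;i_a:\
 (C\cap F_{M_{j-1}}/C\cap F_{M_j})\otimes\Lambda\longrightarrow
 \Lambda[-\dim D_j],
\end{equation}
where the integral uses parallel transport to $p_j$.

We have $D_j\subset A_j^+$. Hence~\eqref{eq:disc} is a filtered map if we
place its target in the graded piece of $A_j^-\subset A_j^+$. The set
$A_j^+\setminus A_j^-$ lies in $B_j$, where $a=0$. So on this piece $i_a$
agrees with $i$, and the parallel transport is trivial. Every graded piece
of~\eqref{eq:disc} is therefore defined over $\R$. Each is a
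quasi-isomorphism, because the whole map is one and all pieces but one are
acyclic. The torsion is thus zero.
\end{proof}

\section{Chen connections}

In this section we apply Theorem~\ref{thm:wheels} to $S_1$. We then show that
for $n\geq4$ the resulting formula determines the gauge class.

\subsection{The one-loop term}\label{ss:oneloop}

Let $S$ be a Maurer-Cartan element with differential $Q$. Following
Chen~\cite{Chen}, we consider elements $\ba\in\Om^*(M)\otimes\sT$ of degree
one, without constant term, whose linear part represents $\bx$ and which
satisfy
\begin{equation}\label{eq:Chen}
 (d+Q)\ba+\ba^2=0.
\end{equation}
We call them {\em Chen connections} for $S$ on $M$.

Let $U$ be the quotient of $\sT$ by the ideal generated by the letters of
nonzero degree and all $Qx^a$. We denote classes in $U$ by square brackets.
Then $a=[\ba]$ is a flat connection with values in the augmentation ideal
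$I_U$. By Chen's theorem its holonomy identifies $U$ with the completed group
algebra of $\pi_1M$, although we will not need this. Set
$$
 \Lambda=U\otimes U^{\mathrm{op}},\qquad \fn=I_U\otimes1+1\otimes I_U,\qquad
 \ad a=a\otimes1-1\otimes a.
$$
Then $|\Lambda|$ is the tensor square of $U/(\R+[U,U])$. A sum of products of
two traces, such as $S_1$, has a class $[S_1]$ in the symmetric square of this
space for odd $n$, and in the exterior square for even $n$.
By~\eqref{eq:kappa}, $\kappa$ induces a nonzero multiple of the projection
from $|\Lambda|$ to this square.

An element $\mathbf b\in V\otimes\sT$, viewed as a function of $\bx$, has a
linearization $J\mathbf b:H\otimes\Lambda\to V\otimes\Lambda$ at $[\bx]$. To
obtain it, vary one letter in each word and record the classes in $U$ of the
subwords to its left and right. Linearizing $Q^2=0$ and~\eqref{eq:Chen} shows
that
$$
 J\ba:\bigl(H\otimes\Lambda,\,-J(Q\bx)\bigr)\longrightarrow\Om_{\ad a}
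$$
is a chain map. It is a quasi-isomorphism modulo $I$, and we put
$\tau(\ba)=\tau(J\ba)$.

\begin{definition}
A Chen connection $\ba$ for $S$ is {\em calibrated} if
\begin{equation}\label{eq:calibrated}
 [S_1]=-\tfrac12\,\kappa\bigl(\tau(\ba)\bigr).
\end{equation}
\end{definition}

\begin{prop}\label{prop:oneloop}
The Maurer-Cartan element of any propagator has a calibrated Chen connection
with values in $\sL$.
\end{prop}

\begin{proof}
Define $\ba$ recursively by $\ba=i\bx+P(\ba^2)$. This is the sum over rooted
trivalent trees, and it has values in $\sL$. Differentiating the tree part
of~\eqref{eq:Feynman} gives the first variation
$\int_M\tr(i\delta\bx\cdot\ba^2)$, so $Q\bx=-p(\ba^2)$. The left hand side $R$
of~\eqref{eq:Chen} then satisfies $R=-P[R,\ba]$. Hence $R=0$ by induction on
word length. Linearizing the two formulas gives $J\ba=i_{\ad a}$ and
$-J(Q\bx)=\p_{\ad a}$.

A one-loop graph is a cycle of length $k\geq2$ with a rooted tree at each
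vertex. Summing over these trees puts $\ad\ba$ at each vertex. The cycle has
$2k$ symmetries, and it carries a minus sign because the variables $\by_j$ are
odd. Thus
$$
 S_1=-\sum_{k\geq2}\frac1{2k}\Str\bigl((P\ad\ba)^k\bigr),
$$
where $\Str$ includes the supertrace over $\g$. Passing to classes gives
$[S_1]=-\frac12\kappa(W(G,\ad a))$. Now apply Theorem~\ref{thm:wheels}.
\end{proof}

We will need the following formula. Let $b_0$ be a single trace of degree
$2-n$ and $\xi=\{b_0,\cdot\}$. Then $\Delta b_0$ is half the divergence of
$\xi$. Since $\bx$ is odd, this gives
\begin{equation}\label{eq:div}
 [\Delta b_0]=-\tfrac12\,\kappa\bigl(\Str J(\xi\bx)\bigr).
\end{equation}

\begin{lemma}\label{lem:covariant}
Let $\ba$ be a calibrated Chen connection for $S$.

(a) Let $S(t),b(t)$ be a gauge equivalence starting at $S$, and let $\phi_t$
be the flow on $\sT$ of $\xi_t=\{b_0(t),\cdot\}$. Then $\phi_t\ba$ is a
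calibrated Chen connection for $S(t)$.

(b) If $g\in\Om^*(M)\otimes\sT$ has degree zero and no constant term, then
$$
 g\cdot\ba=e^g\ba e^{-g}-\bigl((d+Q)e^g\bigr)e^{-g}
$$
is a calibrated Chen connection for $S$.
\end{lemma}

\begin{proof}
(a) In loop orders zero and one, equation~\eqref{eq:gauge} reads
$$
 \dot S_0=\xi S_0,\qquad \dot S_1=\xi S_1+\Delta b_0+Qb_1.
$$
The first equation gives $Q(t)=\phi_tQ\phi_t^{-1}$. So $\phi_t\ba$ is a Chen
connection, and $\phi_t$ identifies the algebras $U$. The second equation
and~\eqref{eq:div} give
$$
 \tfrac d{dt}\,\phi_t^{-1}[S_1(t)]
 =-\tfrac12\,\phi_t^{-1}\kappa\bigl(\Str J(\xi_t\bx)\bigr).
$$
By the chain rule,
$\tau(\phi_t\ba)=\phi_t\tau(\ba)+\Str\log J(\phi_t\bx)$. Applying the chain
rule once more, we find
$\frac d{dt}\phi_t^{-1}\tau(\phi_t\ba)=\phi_t^{-1}\Str J(\xi_t\bx)$.
Hence~\eqref{eq:calibrated} is preserved.

(b) Put $\gamma=[e^g]$. Linearizing the definition shows that $J(g\cdot\ba)$
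is chain homotopic to $(\gamma\otimes\gamma^{-1})\circ J\ba$, with homotopy
$\pm(Je^g)\gamma^{-1}$. The gauge transformation $\gamma\otimes\gamma^{-1}$
has values in $\exp\fn$, so the torsion is unchanged.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:rigid}
Let $n\geq4$, and let $S,S'$ be reduced Maurer-Cartan elements of Lie type.
Suppose that each has a calibrated $\sL$-valued Chen connection on the same
manifold $M$. Then $S$ and $S'$ are gauge equivalent.
\end{prop}

\begin{proof}
Denote the connections by $\ba$ and $\ba'$. Step 2 below is a version of the
uniqueness theorem for symplectic $C_\infty$ structures of Hamilton and
Lazarev~\cite{HL}, in which we keep track of the connection.

{\bf Step 1: normalization. }
Let $\bar\ba=\ba|_{c=0}$. By~\eqref{eq:Qbar} it satisfies
\begin{equation}\label{eq:Chenbar}
 (d+\bar Q)\bar\ba+\bar\ba^2=0,
\end{equation}
and $c+\bar\ba$ is another Chen connection. We claim that it has the same
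linearization as $\ba$. The two chain maps agree on $H^{>0}\otimes\Lambda$. So
their values at $1\in H^0$ differ by a flat section $u\in\Om^0(M)\otimes I$.

If $H^1=0$, then $I=0$. Otherwise the linear part of $a$ shows that $\ad a$
has a holonomy $\rho\neq1$, and $(\rho-1)u=0$ at the base point. Since $S$ is
of Lie type, $\Lambda$ is the completed enveloping algebra of a pronilpotent
Lie algebra. Its associated graded algebra is an enveloping
algebra~\cite[Appendix A]{Quillen}, so $\Lambda$ has no zero divisors. Hence
$u=0$. We may therefore assume $\ba=c+\bar\ba$ and $\ba'=c+\bar\ba'$.

{\bf Step 2: the tree part. }
We arrange $\bar\ba=\bar\ba'$ by induction on word length, using the
operations of Lemma~\ref{lem:covariant}. Write $\bar\ba_k$ for the part of
length $k$, and $\bar Q_k$ for the part of $\bar Q$ that sends letters to
words of length $k$. In length one the connections differ by an exact form,
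which an operation of type (b) removes.

Let $k\geq2$, and assume $\bar\ba_j=\bar\ba_j'$ for $j<k$. Subtracting the
equations~\eqref{eq:Chenbar} gives, successively for $j=2,\dots,k$,
$$
 d(\bar\ba_j'-\bar\ba_j)+(\bar Q_j'-\bar Q_j)\bar\ba_1=0.
$$
Passing to cohomology, we conclude that
\begin{equation}\label{eq:agree}
 \bar Q_j=\bar Q_j'\ \text{ for }j\leq k,\qquad d(\bar\ba_k'-\bar\ba_k)=0.
\end{equation}

Let $g\in\Om^{<n}(M)\otimes\bar\sL_{k-1}$ be closed and of degree zero. Acting
by $g$ does not affect lengths below $k$. It changes $\int_M\bar\ba_k$ by
$-\int_M[\bar\ba_1,g]$. Now $\bar\sL_k=[\bar\sL_1,\bar\sL_{k-1}]$, and
$H^{<n}$ is Poincar\'e dual to $H^{>0}$. So this change can be any element of
$\bar\sL_k$ of degree $1-n$, and we can arrange
$\int_M\bar\ba_k=\int_M\bar\ba_k'$. After removing an exact term by a further
operation of type (b), we have
$$
 \bar\ba_k'-\bar\ba_k=\xi\bar\ba_1,\qquad \xi w=0,
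$$
where $\xi$ is a degree zero derivation of $\bar\sL$ sending letters to
$\bar\sL_k$.

The element $e^\xi\bar\ba$ solves~\eqref{eq:Chenbar} for
$e^\xi\bar Qe^{-\xi}$, and it agrees with $\bar\ba'$ up to length $k$.
By~\eqref{eq:agree}, the differentials $e^\xi\bar Qe^{-\xi}$ and $\bar Q'$
agree up to length $k+1$. Their values on $w$ are $\pm e^\xi\omega$ and
$\pm\omega$. Hence $\xi\omega=0$.

Extend $\xi$ by $\xi c=0$. Then $\xi$ kills $\int_M\bx^2$, which says that the
tensor $\int_M\xi\bx\cdot\bx$ is cyclically invariant. So $\xi=\{b_0,\cdot\}$,
where $b_0$ is a multiple of the trace of this tensor. As $\xi w=0$, the
function $b_0$ does not contain $c$. The gauge equivalence generated by $b_0$
thus preserves reduced elements, and it replaces $\bar\ba$ by
$e^\xi\bar\ba$. This completes the induction step.

The lengths of the elements $g$ and $b_0$ tend to infinity. The successive
operations therefore converge to one operation of type (a) followed by one of
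type (b). Afterwards $\ba=\ba'$, and~\eqref{eq:agree} gives $S_0=S_0'$.

{\bf Step 3: the one-loop part. }
Both elements are now calibrated by the same connection, so $[S_1]=[S_1']$.
The complex $(\bar\sT,\bar Q)$ lies in degrees $\leq0$, and its cohomology in
degree zero is $U$. Consequently $S_1'-S_1=Q\beta$, where $\beta$ is a sum of
products of two traces, has degree $-1$, and does not contain $c$.

The path $S+t\hbar Q\beta$ with $b=\hbar\beta$ satisfies~\eqref{eq:QME}
and~\eqref{eq:gauge} in loop orders zero and one. The terms of higher loop
order have positive degree and do not contain $c$, so they vanish.
\end{proof}

Propositions~\ref{prop:reduce}, \ref{prop:oneloop} and~\ref{prop:rigid},
together with Lemma~\ref{lem:covariant} and Corollary~\ref{cor:indep}, prove
Theorem~\ref{thm:torsion-intro}.

\section{Homotopy invariance}\label{sec:invariance}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:real}(a). The
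case $n=3$ needs one more ingredient.

\subsection{Connected sums in dimension three}

\begin{prop}\label{prop:sum}
Let $n=3$ and let $\Sigma$ be a rational homology sphere. Then the collapsing
map $M^\#=M\#\Sigma\to M$ identifies the gauge classes of the two manifolds.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:indep} and Lemma~\ref{lem:closed}, it suffices to find
for each $K$ two propagators whose Maurer-Cartan elements agree in weights
$\leq K$.

Take a coordinate ball of radius $R=2K+2$ in $M$. Let $\rho:M\to[1,R]$ be the
radius truncated to this interval, and equal to $R$ outside the ball. Form
$M^\#$ by replacing the unit ball by a punctured copy of $\Sigma$, on which we
set $\rho=1$. Choose a smooth collapsing map $\phi$ that preserves $\rho$ and
is the identity on $\{\rho>1\}$. Choose representatives of $H^{>0}(M)$ that
vanish on $\{\rho<R\}$, and pull them back to $M^\#$.

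{\bf Step 1: the propagator on $M$. }
The open set $O=\{(x,y)\mid\rho(y)>\rho(x)+1\}$ is disjoint from the diagonal
and from its own flip. The map $r(x,y)=(0,y)$ is a deformation retraction of
$O$, and $\Phi=r^*\Phi$ on $O$. So any propagator satisfies $G-r^*G=d\mu$ on
$O$. Let $\chi$ be a cutoff function supported in $O$ and equal to $1$ near
$\{\rho(y)\geq\rho(x)+2\}$. Subtract $d(\chi\mu)$ from $G$, and make the
symmetric correction on the flip of $O$. We obtain a propagator such that
\begin{equation}\label{eq:split}
 G(x,y)\text{ is a form in }y\text{ alone where }\rho(y)\geq\rho(x)+2.
\end{equation}

{\bf Step 2: the propagator on $M^\#$. }
The pullback $\phi^*G$ is defined where $\max(\rho(x),\rho(y))>1$. Cut it off
without changing it where this maximum is at least $3/2$. The differential of
the resulting form differs from $\phi^*\Phi$ by a closed form with compact
support in $\wt B^2$, where $B=\{\rho<2\}\subset M^\#$. Since $B$ has the real
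homology of a point, Lefschetz duality gives
$$
 H_c^3(\wt B^2)\cong H_3(\wt B^2,\p\wt B^2)\cong
 H_3(B\times B,\mathrm{diagonal})=0.
$$
We correct the difference and symmetrize. This yields a propagator $G^\#$ that
equals $\phi^*G$ outside $\wt B^2$. It also satisfies~\eqref{eq:split}.

{\bf Step 3: comparison. }
Consider a connected graph with $k\leq K$ vertices that contributes to $S$.
Its letters have total degree zero, so they are not all equal to $c$. Thus
the integrand vanishes unless some vertex has $\rho=R$.

Suppose that another vertex has $\rho\leq2$. Then two consecutive values of
$\rho$ at the vertices differ by more than $2$. Let $A$ be the set of vertices
below this gap. By~\eqref{eq:split} and the choice of representatives, only
the $e_A$ edges inside $A$ can contribute differentials of the variables in
$A$. Some edge leaves $A$, so $2e_A<3|A|$ and the integrand vanishes. On both
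manifolds the integral therefore reduces to $\{\rho>2\}^k$, where the
integrands agree.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is smooth, and by Corollary~\ref{cor:indep} we may
choose the propagators freely. The theorem is clear for diffeomorphisms. This
settles $n=2$, where $f$ is homotopic to a diffeomorphism.

{\bf Case $n\geq4$. }
Apply Propositions~\ref{prop:oneloop} and~\ref{prop:reduce} and
Lemma~\ref{lem:covariant}(a). They give reduced representatives $S,S'$ of Lie
type for the two gauge classes, with calibrated $\sL$-valued Chen connections
$\ba$ on $M$ and $\ba'$ on $M'$. By Lemma~\ref{lem:Wh}, the pullback $f^*\ba'$
is a calibrated Chen connection for $S'$ on $M$. Now apply
Proposition~\ref{prop:rigid}.

{\bf Case $n=3$. }
Write $M=M_0\#\Sigma$, where $\Sigma$ is the sum of the prime factors with
finite fundamental group. Write $M'=M_0'\#\Sigma'$ in the same way. The group
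$\pi_1M_0$ is torsion-free, and it is the quotient of $\pi_1M$ by the subgroup
generated by all torsion elements. So $f$ induces an isomorphism
$\theta:\pi_1M_0\to\pi_1M_0'$. Since the collapsing maps have degree one,
$\theta$ matches the images of the fundamental classes in integral group
homology. We use two results about closed oriented $3$-manifolds.
\begin{itemize}
\item An isomorphism of fundamental groups with this property is induced by
 an orientation preserving homotopy equivalence (Swarup~\cite{Swarup}).
\item If the fundamental groups are torsion-free, such a homotopy equivalence
 is homotopic to a homeomorphism, hence to a diffeomorphism. This
 is~\cite[Theorem 0.7]{KL}, whose hypotheses hold by Perelman's
 geometrization theorem.
\end{itemize}
Thus $\theta$ is induced by an orientation preserving diffeomorphism
$\psi:M_0\to M_0'$. Under the collapsing maps, $\psi^*$ and $f^*$ agree on
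$H^0$ and $H^1$. By Poincar\'e duality they agree on $H$. The theorem follows
from Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(a)]
Suppose that $H^1=0$, and that $\Om^*(M)$ and $\Om^*(M')$ are joined by a
zigzag of quasi-isomorphisms of commutative DGAs that matches the volume
classes. For $n=2$ both manifolds are spheres. For $n=3$,
Proposition~\ref{prop:sum} compares both with $S^3$.

For $n\geq4$ take $S,S',\ba,\ba'$ as in the previous proof.
Equation~\eqref{eq:Chenbar} says that $\bar\ba'$ is a Maurer-Cartan element of
the complete dg Lie algebra $\Om^*(M')\otimes(\bar\sL,\bar Q')$. Filtered
quasi-isomorphisms of complete dg Lie algebras induce bijections on gauge
classes of Maurer-Cartan elements~\cite{DR}. We can thus transport $\bar\ba'$
along the zigzag, and adding $c$ gives a Chen connection for $S'$ on $M$. It is
calibrated because $U=\R$. Proposition~\ref{prop:rigid} concludes the proof.
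\end{proof}

\section{An example}

In this section we prove Theorem~\ref{thm:real}(b) by computing part of the
cobracket for two mapping tori.

{\bf The manifolds. }
Let $m=n-1\geq2$, and let $A\in SL_m(\Z)$ have characteristic polynomial
$t^m-3t^{m-1}+(-1)^m$. By Rouch\'e's theorem, one eigenvalue $\lambda$ lies
outside the unit circle and the others lie inside. So $\wedge^qA$ has no
eigenvalue $1$ for $0<q<m$. By the Wang sequence, the mapping torus $M$ of $A$
acting on $\R^m/\Z^m$ has the Betti numbers of $M'=S^1\times S^m$. Collapsing
fibrewise the complement of a tubular neighbourhood of the zero section gives
a map $M\to M'$ of degree one. It is injective on real cohomology, hence an
isomorphism.

For the representation sending the base circle to $t$, the Reidemeister
torsion of a mapping torus is the Lefschetz zeta function of its
monodromy~\cite{Milnor2}. With $\epsilon=1+(-1)^m$ we have
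$$
 \zeta_M(t)=\prod_{q=0}^m\det(1-t\wedge^qA)^{(-1)^{q+1}},\qquad
 \zeta_{M'}(t)=(1-t)^{-\epsilon}.
$$
Both functions have order $-\epsilon$ at $t=1$, and both satisfy
$\zeta(1/t)=\pm t^k\zeta(t)^{(-1)^m}$ for some $k$. Moreover, $\zeta_M$ has a
simple zero at $1/\lambda$.

{\bf The cobracket. }
For either manifold, the letters are $c,x,y,w$ of degrees $1,0,2-n,1-n$. Here
$x$ belongs to the class pulled back from the circle. Take a reduced
representative $S$ of Lie type with a calibrated $\sL$-valued connection. For
degree reasons, and since there are no Lie words of length $\geq2$ in $x$
alone, we have $\bar Qx=\bar Qy=0$ and $\bar Qw=\pm[x,y]$. Hence $U=\R[[x]]$
and $\Lambda=\R[[x_1,x_2]]$. The connection $a$ is linear in $x$, and we choose
the sign of $x$ so that $\ad a$ corresponds to $t=e^s$, where $s=x_1-x_2$.

The differential of $H\otimes\Lambda$ consists of the maps $H^0\to H^1$ and
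$H^{n-1}\to H^n$ given by $\pm s$. Over the fraction field of $\Lambda$ this
complex is acyclic, with torsion $s^{-\epsilon}$. Therefore
$$
 \tau(\ba)=\log\bigl(s^\epsilon\zeta(e^s)\bigr)
$$
modulo sums of functions of one variable.

The twisted homology is the cyclic cohomology of the augmented algebra $H$. It
is the direct sum of the cohomology of the cyclic words without $c$ and the
span of the classes $\tr(c^{2k+1})$, see~\cite[\S2.2]{Loday}. Its part of
degree $2-n$ therefore consists of the elements $b=\tr(u(x)y)$ with
$u\in\R[[x]]$. No nonzero such element is exact, since $\tr(u(x)[x,y])=0$.

Up to an overall sign, $\xi=\{b,\cdot\}$ is determined by $\xi x=u(x)$,
$\xi[x,y]=0$ and $\xi c=\xi w=0$. Writing $u_j=u(x_j)$, we find
$\Str J(\xi\bx)=-\epsilon(u_1-u_2)/s$. By~\eqref{eq:calibrated}
and~\eqref{eq:div}, the twisted cobracket of $b$ is
\begin{equation}\label{eq:cobracket}
 \Delta b+\{S_1,b\}
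 =\pm\tfrac12\,\kappa\Bigl((u_1-u_2)\,\tfrac d{ds}\log\zeta(e^s)\Bigr).
\end{equation}
This expression involves only the letter $x$, so it is exact only if it is
zero. By the functional equation of $\zeta$, the argument of $\kappa$ has
parity $(-1)^m$ under $x_1\leftrightarrow x_2$, modulo functions of one
variable. So~\eqref{eq:cobracket} vanishes if and only if $\p_{x_1}\p_{x_2}$
kills this argument. With $\psi(s)=\frac{d^2}{ds^2}\log\zeta(e^s)$, the
condition is
\begin{equation}\label{eq:kernel}
 (u_1'+u_2')\,\psi(s)+(u_1-u_2)\,\psi'(s)=0.
\end{equation}

{\bf Comparison. }
For $M'$, equation~\eqref{eq:kernel} has the solutions $1,e^x,e^{-x}$. Indeed,
$\psi=0$ for even $n$, and $\psi=1/(2\sinh^2(s/2))$ for odd $n$.

For $M$, suppose that $u$ is a nonconstant solution. Expanding about the
midpoint of $x_1$ and $x_2$ gives
$$
 -s\,\frac{\psi'(s)}{\psi(s)}=2+\frac{s^2}6\,\frac{u'''}{u'}+\cdots,
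$$
so $u'''=\mu^2u'$ for a complex constant $\mu$. Substituting
in~\eqref{eq:kernel}, we see that $\psi$ is a nonzero multiple of
$\sinh^{-2}(\mu s/2)$, or of $s^{-2}$ if $\mu=0$. Such a function has a pole
at $0$, and all its poles have the same leading coefficient. But the
coefficient of $s^{-2}$ in $\psi$ is $\epsilon\in\{0,2\}$, while the leading
coefficient of $\psi$ at a simple zero of $\zeta_M(e^s)$ is $-1$. This is a
contradiction.

Thus the kernel of the cobracket in degree $2-n$ has dimension one for $M$,
and dimension at least three for $S^1\times S^{n-1}$. The graded Lie
bialgebras on homology are not isomorphic, which proves
Theorem~\ref{thm:real}(b).\qed

\end{document}
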